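\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{shuffle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Pk}{Pk}
\DeclareMathOperator{\Lpk}{Lpk}
\DeclareMathOperator{\Rpk}{Rpk}
\DeclareMathOperator{\Epk}{Epk}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\lpk}{lpk}
\DeclareMathOperator{\rpk}{rpk}
\DeclareMathOperator{\epk}{epk}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Lval}{Lval}
\DeclareMathOperator{\Rval}{Rval}
\DeclareMathOperator{\Eval}{Eval}
\DeclareMathOperator{\udr}{udr}
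\DeclareMathOperator{\type}{type}

\begin{document}
\pagestyle{plain}

\title{Shuffle compatibility by exchanging two entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a permutation statistic shuffle compatible when its values on two disjoint permutations, together with their lengths, determine its distribution over their shuffles. Baker-Jarvis and Sagan established this property bijectively for a family of peak statistics, including the pair $(\udr,\pk)$ from a conjecture of Gessel and Zhuang. We give a short, self-contained bijective proof of their theorem. After a suitable choice of entries, the map which moves a peak or a valley just exchanges the two largest or the two smallest entries in every shuffle. The same principle gives all the other shuffle compatibility theorems of Baker-Jarvis and Sagan, and a brief induction adds the theorem of Yang and Yan on $(\udr,\pk,\des)$.
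\end{abstract}

\section{Introduction}

Throughout, a \emph{permutation} is a finite sequence $\pi=\pi_1\pi_2\ldots\pi_m$ of distinct integers, its \emph{entries}, and $|\pi|=m$ is its \emph{length}. A \emph{statistic} is a function $\St$ on permutations which sees only the relative order of the entries. So it makes no difference that we admit entries which are not positive. The fundamental example is the \emph{descent set}
$$\Des(\pi)=\{i \mid \pi_i>\pi_{i+1}\}.$$
If $\St(\pi)$ can be computed from $|\pi|$ and $\Des(\pi)$, then $\St$ is a \emph{descent statistic}. All the statistics in this paper are of this kind.

Two permutations $\pi$ and $\sigma$ are \emph{disjoint} if they share no entry. In that case $\pi\shuffle\sigma$ denotes the set of their \emph{shuffles}, the permutations formed by interleaving them. For instance,
$$142\shuffle 3=\{3142,\ 1342,\ 1432,\ 1423\}.$$
Use of this notation always presupposes disjointness.

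\begin{defn}
A statistic $\St$ is \emph{shuffle compatible} if, whenever
$$|\pi|=|\pi'|,\quad |\sigma|=|\sigma'|,\quad \St(\pi)=\St(\pi'),\quad \St(\sigma)=\St(\sigma'),$$
it has the same multiset of values on $\pi\shuffle\sigma$ as on $\pi'\shuffle\sigma'$. In other words, some bijection between these two sets preserves $\St$. \hfill $\square$
\end{defn}

The first examples were the descent set, descent number and major index, which come from Stanley's $P$-partitions~\cite{Sta}. Bijective treatments of the major index can be found in~\cite{Gou,JZ,Nov}. The peak set and peak number come from Stembridge's enriched $P$-partitions~\cite{Ste}. Gessel and Zhuang~\cite{GZ} named the property, proved many more cases algebraically, and conjectured it for $\Epk$, $(\udr,\pk)$ and $(\udr,\pk,\des)$. (The next section defines these.) Grinberg~\cite{Gri} settled the first case. Baker-Jarvis and Sagan~\cite[Theorems 6.1 and 6.2]{BS} settled the second, by proving bijectively that
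$$\pk,\quad \lpk,\quad \rpk,\quad \epk,\quad \udr,\quad (\udr,\pk)$$
are shuffle compatible. Yang and Yan~\cite{YY} then settled the third by a related method. Our main purpose is to give a simpler proof of the result of Baker-Jarvis and Sagan, which is Theorem~\ref{main} below.

Both \cite{BS} and \cite{YY} first arrange that every entry of one permutation lies below every entry of the other. They then move a peak by cutting each shuffle into factors and rearranging these, and they check the effect on the statistics case by case. We make a different choice of entries. Suppose that a peak of $\pi$ is to move between two neighboring positions. Without changing $\Des(\pi)$, the entries $x,y$ in those positions can be made larger than all other entries of $\pi$ and $\sigma$. Now exchange $x$ and $y$ in every shuffle. If they are apart, the descent set does not change. If they are side by side, one peak moves one step. Nothing has to be cut or rearranged, and one argument serves for all six statistics.

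Several ingredients are not ours. The two reductions, Lemma~\ref{des} and Corollary~\ref{red}, and the plan of moving peaks or descents one step at a time are from~\cite{BS}; we include full proofs. Grinberg~\cite{Gri} and Clark and Zhuang~\cite{CZ} have also described the equivalence classes of peak statistics by local moves. Section~\ref{majsec} uses the familiar effect on the major index of turning the largest entry into the smallest, a standard device for studying that statistic modulo $n$; see for example~\cite{BMS}. What we have not found in the literature is the use of extreme entries to turn each local move into a relabeling of all shuffles at once.

Section~\ref{defsec} encodes the statistics by words in two letters, and Section~\ref{gensec} contains the reductions and the exchange argument. Sections~\ref{setsec} and~\ref{majsec} deal with the set valued statistics and the major index. The main theorem is proved in Section~\ref{pksec}, which is independent of those two sections and also treats $(\udr,\pk,\des)$. Section~\ref{futsec} raises a question.

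\section{Statistics and signatures}
\label{defsec}

The \emph{signature} $w(\rho)$ of a sequence $\rho$ is the word which records from left to right a letter $U$ for each ascent and a letter $D$ for each descent. A \emph{run} of a word is a maximal block of equal consecutive letters. For example, $w(13542)=UUDD$ has two runs.

A \emph{frame} is a pair $F=(a,b)$ in which each of $a$ and $b$ is $\infty$, $-\infty$, or the empty sequence $\epsilon$. For a nonempty permutation $\pi$ put
$$w_F(\pi)=w(a\pi b).$$
Once $F$ is fixed, this word carries the same information as the pair $(|\pi|,\Des(\pi))$. Here are the statistics we need.

\begin{enumerate}
\item[(i)] The \emph{ascent set} is $\Asc(\pi)=\{i\mid \pi_i<\pi_{i+1}\}$. The \emph{descent number} $\des(\pi)$ and the \emph{major index} $\maj(\pi)$ are the size and the sum of $\Des(\pi)$.

\item[(ii)] An index $i$ is a \emph{peak} of $a\pi b$ if $\pi_i$ has two neighbors in $a\pi b$ and exceeds both, and a \emph{valley} if it has two neighbors and is less than both. These correspond to the factors $UD$ and $DU$ of $w_F(\pi)$. The ordinary, left, right and exterior peak and valley sets are obtained from the following frames.
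$$
\begin{array}{c|cccc}
F & (\infty,\infty) & (-\infty,\infty) & (\infty,-\infty) & (-\infty,-\infty)\\ \hline
\text{set of peaks} & \Pk & \Lpk & \Rpk & \Epk\\
\text{set of valleys} & \Eval & \Rval & \Lval & \Val
\end{array}
$$
The sizes of the four peak sets are denoted $\pk$, $\lpk$, $\rpk$ and $\epk$.

\item[(iii)] The \emph{number of updown runs}, $\udr(\pi)$, counts the maximal monotone factors of $(-\infty)\pi$. It is the number of runs of $w_F(\pi)$ for $F=(-\infty,\epsilon)$.
\end{enumerate}

\section{The general method}
\label{gensec}

The first lemma allows us to alter entries at will, provided that descent sets are kept. The statement goes back to Stanley, and the proof is that of \cite[Lemma 3.1 and Theorem 4.2]{BS}.

\begin{lem}
\label{des}
If $|\pi|=|\pi'|$, $|\sigma|=|\sigma'|$, $\Des(\pi)=\Des(\pi')$ and $\Des(\sigma)=\Des(\sigma')$, then there is a bijection $\pi\shuffle\sigma\to\pi'\shuffle\sigma'$ which preserves $\Des$.
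\end{lem}

\begin{proof}
Call $(\pi,\sigma)$ \emph{separated} if $\pi_i<\sigma_j$ for all $i,j$. If both pairs are separated, substitute $\pi_i'$ for $\pi_i$ and $\sigma_j'$ for $\sigma_j$ in each shuffle. This changes no comparison between neighbors. So it is enough to pass from any pair to a separated one, keeping the descent sets of the two permutations and of their shuffles.

If $(\pi,\sigma)$ is not separated, there are entries $x$ of $\sigma$ and $y$ of $\pi$ such that $x<y$ and no entry of either permutation has a value between them. Trading $x$ and $y$ gives a pair with the same relative orders and with one fewer inequality $\pi_i>\sigma_j$. Send a shuffle of the old pair to itself if $x$ and $y$ are adjacent in it, and exchange $x$ and $y$ otherwise. In either case we get a shuffle of the new pair, and the same rule gives the inverse map. The descent set is preserved because every other entry compares with $x$ as it does with $y$. Repeat until the pair is separated.
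\end{proof}

As in \cite[Corollary 3.2]{BS}, it follows that only one permutation needs to vary.

\begin{cor}
\label{red}
Let $\St$ be a descent statistic. Suppose that there is an $\St$-preserving bijection $\pi\shuffle\sigma\to\pi'\shuffle\sigma$ whenever $|\pi|=|\pi'|\ge2$ and $\St(\pi)=\St(\pi')$. Then $\St$ is shuffle compatible.
\end{cor}

\begin{proof}
Lemma~\ref{des} supplies such a bijection when $|\pi|=|\pi'|\le1$. It also lets us translate the entries of $\pi,\pi',\sigma,\sigma'$ so that these are pairwise disjoint. Now compose
$$\pi\shuffle\sigma\ \to\ \pi'\shuffle\sigma=\sigma\shuffle\pi'\ \to\ \sigma'\shuffle\pi'=\pi'\shuffle\sigma'.\qedhere$$
\end{proof}

\begin{defn}
A \emph{slide} is one of the following replacements of three consecutive letters in a word:
$$UUD\leftrightarrow UDD\quad\text{(a \emph{peak slide})},\qquad DDU\leftrightarrow DUU\quad\text{(a \emph{valley slide})}.$$
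Write $W\sim W'$ if a sequence of zero or more slides takes $W$ to $W'$. \hfill $\square$
\end{defn}

The next lemma is the key step. It says that slides pass from a permutation to its shuffles.

\begin{lem}
\label{slide}
Let $F=(a,b)$ be a frame. If $w_F(\pi)\sim w_F(\pi')$, then there is a bijection $\tau\mapsto\tau'$ from $\pi\shuffle\sigma$ to $\pi'\shuffle\sigma$ with $w_F(\tau)\sim w_F(\tau')$ for all $\tau$. The same is true if $\sim$ is defined using only peak slides, or only valley slides.
\end{lem}

\begin{proof}
Induct on the number of slides. If there are none, use Lemma~\ref{des}. Otherwise suppose that the first is a peak slide; for a valley slide, reverse all the inequalities which follow.

The three letters involved come from four consecutive entries $u,x,y,v$ of $a\pi b$ with $u<x$ and $y>v$. Thus $x$ and $y$ belong to $\pi$, and neither $u$ nor $v$ is $\infty$. Adding the same large number to $x$ and $y$ does not change $\Des(\pi)$. So by Lemma~\ref{des} we may assume that $x$ and $y$ exceed all other entries of $\pi$ and $\sigma$. Let an asterisk denote the exchange of $x$ and $y$. Then $w_F(\pi^*)$ is the result of the first slide, and $\tau\mapsto\tau^*$ is a bijection from $\pi\shuffle\sigma$ to $\pi^*\shuffle\sigma$.

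In $a\tau b$, the entries $x$ and $y$ lie between $u$ and $v$, and everything else in that stretch comes from $\sigma$. Hence each of $x,y$ has two neighbors, and any such neighbor other than $x,y$ is smaller than both. If $x$ and $y$ are not adjacent, then $w_F(\tau^*)=w_F(\tau)$. If they are adjacent, then the exchange is a peak slide $UUD\leftrightarrow UDD$. Now apply induction to $\pi^*$ and $\pi'$.
\end{proof}

To illustrate, take $F=(\epsilon,\epsilon)$, $\pi=1452$ and $\sigma=3$. Exchanging $4$ and $5$ gives $\pi^*=1542$ and acts on the shuffles as follows.
$$
\begin{array}{c|ccccc}
\tau & 31452 & 13452 & 14352 & 14532 & 14523\\
w(\tau) & DUUD & UUUD & UDUD & UUDD & UUDU\\ \hline
\tau^* & 31542 & 13542 & 15342 & 15432 & 15423\\
w(\tau^*) & DUDD & UUDD & UDUD & UDDD & UDDU
\end{array}
$$
The signature is unchanged in the middle column, and undergoes one peak slide in each of the others.

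\section{Set valued statistics}
\label{setsec}

Using only one kind of slide, we recover \cite[Theorems 4.2 and 4.3]{BS}.

\begin{thm}
Each of $\Des$, $\Asc$, $\Pk$, $\Lpk$, $\Rpk$, $\Epk$, $\Val$, $\Lval$, $\Rval$ and $\Eval$ is shuffle compatible.
\end{thm}

\begin{proof}
Lemma~\ref{des} covers $\Des$ and $\Asc$. Let $\St$ be one of the four peak sets, and let $F$ be its frame from Section~\ref{defsec}. Valley slides do not create or destroy factors $UD$. So by Corollary~\ref{red} and Lemma~\ref{slide}, it suffices to connect $w_F(\pi)$ to $w_F(\pi')$ by valley slides when $\pi$ and $\pi'$ have the same length and the same value of $\St$.

Cut both words in the middle of every factor $UD$. Each piece has the form $D^iU^j$. Corresponding pieces agree in length, first letter and last letter, since these are dictated by the cuts and the frame. So either they are equal, or both have $i,j\ge1$ and valley slides take one to the other. For the valley sets, interchange $U$ and $D$ in this argument.
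\end{proof}

\section{The major index}
\label{majsec}

For \cite[Theorems 5.1 and 5.2]{BS}, a single extreme entry is enough.

\begin{thm}
Each of $\des$, $(\maj,\des)$ and $\maj$ is shuffle compatible.
\end{thm}

\begin{proof}
Suppose that $j\in\Des(\pi)$ and $j-1\notin\Des(\pi)$, where $j=1$ is allowed. Increasing $\pi_j$ does not change $\Des(\pi)$, so by Lemma~\ref{des} we may assume that $x=\pi_j$ is the largest entry of $\pi$ and $\sigma$. In $\pi$ and in every shuffle, replace $x$ by a fixed integer smaller than all the entries. Since $x$ is not last in $\pi$, it is not last in any shuffle. If it has position $p$, then the descent at $p$ moves to $p-1$ when $p\ge2$, and disappears when $p=1$. Thus $\maj$ drops by exactly one, in $\pi$ and in every shuffle. If $j\ge2$, then $p\ge2$ and so $\des$ is unchanged.

Repeating this step with $j\ge2$ for as long as possible leads to the descent set $\{1,\ldots,\des(\pi)\}$. If $\pi'$ has the same length and descent number as $\pi$, treat it in the same way and join the two results by Lemma~\ref{des}. We obtain a bijection $\tau\mapsto\tau'$ from $\pi\shuffle\sigma$ to $\pi'\shuffle\sigma$ which preserves $\des$ and satisfies
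\begin{equation}
\label{shift}
\maj(\tau')-\maj(\tau)=\maj(\pi')-\maj(\pi).
\end{equation}
If steps with $j=1$ are also used, every permutation leads to the empty descent set. So a bijection satisfying~\eqref{shift} exists whenever $|\pi|=|\pi'|$. All three claims now follow from Corollary~\ref{red}.
\end{proof}

\section{Peak statistics}
\label{pksec}

Define the \emph{type} of a nonempty word to be the pair consisting of its first letter and its number of runs.

\begin{lem}
\label{type}
Two nonempty words $W,W'$ of the same length satisfy $W\sim W'$ if and only if they have the same type.
\end{lem}

\begin{proof}
A slide shifts the boundary between two runs by one place, and so preserves the type. Conversely, if a run other than the last has at least two letters, then a slide moves its right boundary to the left. Doing this as long as possible, we reach a word in which every run but the last is a single letter. That word is determined by its length and type.
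\end{proof}

We can now prove the main theorem.

\begin{thm}
\label{main}
Each of $\pk$, $\lpk$, $\rpk$, $\epk$, $\udr$ and $(\udr,\pk)$ is shuffle compatible.
\end{thm}

\begin{proof}
For each of these statistics $\St$, we exhibit a frame $F$ such that, on permutations $\pi$ of length at least two, $\St(\pi)$ and the type of $w_F(\pi)$ determine each other. This suffices. Indeed, if $|\pi|=|\pi'|\ge2$ and $\St(\pi)=\St(\pi')$, then $w_F(\pi)\sim w_F(\pi')$ by Lemma~\ref{type}. The bijection of Lemma~\ref{slide} preserves the type, hence $\St$, and Corollary~\ref{red} applies.

Let $r$ be the number of runs of $w_F(\pi)$. For the first five statistics the frame fixes the first letter, and $r$ is as follows.
$$
\begin{array}{c|ccccc}
F & (\infty,\infty) & (-\infty,\infty) & (\infty,-\infty) & (-\infty,-\infty) & (-\infty,\epsilon)\\ \hline
r & 2\pk+2 & 2\lpk+1 & 2\rpk+1 & 2\epk & \udr
\end{array}
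$$
For $(\udr,\pk)$ take $F=(\epsilon,\epsilon)$. Then
$$
(\udr,\pk)=
\begin{cases}
(r,\ \lfloor r/2\rfloor) & \text{if the first letter is $U$},\\
(r+1,\ \lfloor (r-1)/2\rfloor) & \text{if the first letter is $D$}.
\end{cases}
$$
Since $\udr-2\pk$ is $0$ or $1$ in the first case and $2$ or $3$ in the second, the pair $(\udr,\pk)$ determines the first letter, and then $r$.
\end{proof}

Slides do not preserve $\des$, but their effect on it is easy to track. This yields the theorem of Yang and Yan~\cite{YY} on $(\udr,\pk,\des)$, as well as results of Gessel and Zhuang~\cite{GZ} on pairs. The argument here is by counting rather than by a bijection.

\begin{thm}
\label{triple}
If $\St$ is any statistic in Theorem~\ref{main}, then $(\St,\des)$ is shuffle compatible.
\end{thm}

\begin{proof}
Fix $\sigma$ and the frame $F$ chosen above for $\St$. Write $\type(\pi)$ for the type of $w_F(\pi)$, giving the empty word a type of its own. Take a variable $t$ and one variable $z_T$ for each type $T$, and put
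$$G(\pi)=\sum_{\tau\in\pi\shuffle\sigma}z_{\type(\tau)}\,t^{\des(\tau)}.$$
By Corollary~\ref{red}, it suffices to show that $G(\pi)$ depends only on $m=|\pi|$, $T=\type(\pi)$ and $\des(\pi)$. We induct on $m$. By Lemma~\ref{des}, $G(\pi)$ depends only on $w_F(\pi)$, which settles the case $m=1$.

Let $m\ge2$ and consider one slide. As in the proof of Lemma~\ref{slide}, we may realize it by exchanging two adjacent entries $x<y$ of $\pi$ which are the two largest or the two smallest entries of $\pi$ and $\sigma$. Let $\pi^+$ be the permutation containing $xy$ and $\pi^-$ the one containing $yx$. They have $d$ and $d+1$ descents for some $d$. Deleting $y$ from either one gives the same permutation $\bar\pi$, and shortens the relevant factor of the framed signature to $UD$ for a peak slide, or to $DU$ for a valley slide. So $\bar\pi$ has length $m-1$, type $T$, and $d$ descents.

Shuffles in which $x$ and $y$ are not adjacent contribute equally to $G(\pi^+)$ and $G(\pi^-)$. The remaining shuffles $\tau^+$ of $\pi^+$ and $\tau^-$ of $\pi^-$ arise by replacing $x$ with $xy$ and with $yx$, respectively, in an arbitrary $\bar\tau\in\bar\pi\shuffle\sigma$. Just as for $\bar\pi$, both have the type of $\bar\tau$, while $\des(\tau^+)=\des(\bar\tau)$ and $\des(\tau^-)=\des(\bar\tau)+1$. Therefore
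$$G(\pi^-)-G(\pi^+)=(t-1)\,G(\bar\pi).$$
With $m$ and $T$ fixed, induction shows that the right side depends only on $d$. Call it $H_d$.

Now let $\pi$ and $\pi'$ have length $m$, type $T$, and equally many descents. Join their framed signatures by slides, using Lemma~\ref{type}. Each slide which raises $\des$ from $d$ to $d+1$ adds $H_d$ to $G$, and each one which lowers it from $d+1$ to $d$ subtracts $H_d$. For every $d$ there are as many of the first kind as of the second. Hence $G(\pi)=G(\pi')$.
\end{proof}

\section{Future work}
\label{futsec}

The maps above are easy to verify, but they call on Lemma~\ref{des} before every exchange, and so are not meant to be efficient algorithms. In Theorem~\ref{triple} we also relied on cancellation, whereas the longer proof in~\cite{YY} is bijective.

\begin{quest}
Can a suitable choice of entries make the shuffle compatibility of $(\udr,\pk,\des)$ follow from a direct bijection as simple as the one in Lemma~\ref{slide}?
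\end{quest}

\end{document}
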